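\documentclass[aps,amsmath,amsfonts,10pt]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Exact multibranch spectrum and concave phonon dispersion of a cigar shaped Fermi superfluid in an optical lattice across the BEC-BCS crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the hydrodynamic spectrum of a radially trapped Fermi superfluid in a deep one-dimensional optical lattice, keeping the density dependence of the effective mass. A single continued fraction gives all branches at every wave number and binding energy. For a wide class of equations of state, with or without a lattice, we then prove two global properties. First, no quasiparticle without radial nodes can decay into other collective excitations, whatever its angular momentum. Second, on the phonon branch $\omega^2/q$ is a strictly increasing and strictly concave function of the lattice wave number $q$. The phonon dispersion, previously proved to be concave only at long wavelengths, is therefore concave everywhere. We verify the hypotheses across the mean-field crossover, both for coupled layers and in three dimensions, and show by a counterexample that global concavity does not hold for every equation of state.
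\end{abstract}

\maketitle

\section{Introduction}

Paired Fermi gases have been loaded into one-dimensional optical lattices \cite{Miller07}, and sound has been launched along cigar shaped clouds on both sides of a Feshbach resonance \cite{Joseph07}. Radial confinement splits the spectrum of such a cloud into branches, labelled by the number $n_r$ of radial nodes and the angular momentum $\ell$. Branches of this kind have been resolved by Bragg spectroscopy \cite{Stein03}. Their shape decides how a pulse spreads and which quasiparticles can decay \cite{Rowen08}.

Without a lattice, the hydrodynamic branches were obtained for a Bose-Einstein condensate (BEC) by Zaremba and by Stringari \cite{Zaremba98}. The theory was later extended to the crossover towards a Bardeen-Cooper-Schrieffer (BCS) superfluid \cite{Ghosh06}. The most general results known to us are those of Cr\'epin, Leyronas and Chevy \cite{Crepin16}. They showed for any equation of state that the phonon branch is concave near $k=0$, found $\omega\propto\sqrt{k}$ at large $k$, and joined the two limits variationally and numerically. Le Borgne recently reduced the case of the unitary gas to a confluent Heun equation and a continued fraction \cite{LeBorgne26}.

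A lattice introduces an effective mass $m^*$ that depends on the density \cite{Kramer03,Watanabe08}. For a deep lattice this mass is known throughout the mean-field crossover \cite{Wouters04,DeSilva08}. Bhattacherjee \cite{Bhatta07} used it to write the multibranch spectrum as an infinite matrix problem, assuming a polytropic equation of state and treating $m^*$ as constant across the cloud.

In this work we remove both assumptions. We first solve the deep lattice problem with the radial variation of $m^*$ included, Eqs.~(\ref{cf}) and (\ref{sound}). We then turn to a general equation of state and prove that the nodeless spectrum is strictly subadditive, Eq.~(\ref{sub}), and that the phonon branch is concave at every wave number, Eqs.~(\ref{main}) and (\ref{cor}). To our knowledge the last two results are new even without a lattice. Their proofs follow the signs of solutions of a Riccati equation, a technique familiar from level ordering theorems for Schr\"odinger operators \cite{BGM84}.

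\section{The hydrodynamic equations and the radial eigenvalue problem}

We consider fermions of mass $m$ at zero temperature, in a radial trap $m\omega_r^2r^2/2$ and a lattice of period $d$ along $z$. The axial trap is neglected. In the Thomas-Fermi approximation the equilibrium density $\rho(r)$ obeys
\begin{equation}
\mu(\rho)=\mu_c-\tfrac12 m\omega_r^2r^2=\mu_c\,(1-r^2/R^2),
\label{tf}
\end{equation}
where $\mu$ is measured from its value at zero density. The density falls from $\rho_c$ on the axis to zero at the surface $r=R$.

A deep lattice cuts the cloud into layers $j$ with pair phases $\theta_j$. Neighbouring layers are coupled by an energy $-T(\rho)\cos(\theta_{j+1}-\theta_j)$ per unit area. In mean-field theory, to lowest order in the tunneling energy $J$, Wouters, Tempere and Devreese found \cite{Wouters04}
\begin{equation}
\mu=\frac{\pi\hbar^2\rho}{m},\qquad T=\frac{J^2\rho}{E_b+2\mu}.
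\label{layers}
\end{equation}
Here $E_b$ is the binding energy of a pair in one layer. The BCS regime is $E_b\ll\mu_c$ and the BEC regime is $E_b\gg\mu_c$. The linearized equations of motion are \cite{Wouters04,Bhatta07}
\begin{align}
\frac{\hbar}{2}\,\partial_t\delta\rho_j&=-\frac{\hbar^2}{4m}\nabla\cdot(\rho\nabla\theta_j)+T(\rho)\,(2\theta_j-\theta_{j+1}-\theta_{j-1}),\\
\frac{\hbar}{2}\,\partial_t\theta_j&=-\frac{d\mu}{d\rho}\,\delta\rho_j .
\end{align}
For a mode $\theta_j=\theta(r)e^{i(\ell\phi+jkd-\omega t)}$ they give
\begin{equation}
\omega^2\theta=\frac{d\mu}{d\rho}\left[-\frac{1}{mr}\frac{d}{dr}\Big(r\rho\frac{d\theta}{dr}\Big)+\frac{\ell^2\rho}{mr^2}\,\theta+\frac{q^2\rho}{m^*}\,\theta\right],
\label{wave}
\end{equation}
where
\begin{equation}
q=\frac2d\Big|\sin\frac{kd}{2}\Big|,\qquad m^*=\frac{\hbar^2\rho}{4d^2T}=\frac{\hbar^2(E_b+2\mu)}{4J^2d^2}.
\label{mass}
\end{equation}
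In the BCS regime $m^*$ is far from constant, being nearly proportional to the local density.

With $q=|k|$, Eq.~(\ref{wave}) also describes a gas without a lattice ($m^*=m$) \cite{Crepin16} and a lattice of any depth at $kd\ll1$ \cite{Kramer03,Watanabe08}. We therefore allow $\mu(\rho)$ and $m^*(\rho)>0$ to be general smooth functions of $\rho>0$, with $d\mu/d\rho>0$. We assume that as $\rho\to0$ the equation of state becomes a power law and $m^*$ has a positive finite limit. The local sound velocities are given by
\begin{equation}
c_r^2=\frac{\rho}{m}\frac{d\mu}{d\rho},\qquad c_z^2=\frac{\rho}{m^*}\frac{d\mu}{d\rho}.
\end{equation}

It is useful to take the density itself as the radial coordinate. Define
\begin{equation}
\Omega=\frac{\omega^2}{\omega_r^2},\qquad W=\frac{c_r^2}{\omega_r^2r^2},\qquad U=\ell^2W+\frac{q^2c_z^2}{\omega_r^2}.
\end{equation}
Equation (\ref{tf}) implies $r\,d/dr=-(\rho/W)\,d/d\rho$, so Eq.~(\ref{wave}) becomes
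\begin{equation}
-\frac{d}{d\rho}\Big(\frac{\rho^2}{W}\frac{d\theta}{d\rho}\Big)+U\theta=\Omega\,\theta,\qquad 0<\rho<\rho_c .
\label{sl}
\end{equation}
The physical solution behaves as $r^{|\ell|}$ on the axis, and its flux $(\rho^2/W)\,d\theta/d\rho$ vanishes at the surface. For each $\ell$ this Sturm-Liouville problem has simple discrete eigenvalues, which depend analytically on $q$, as do the eigenfunctions. Integrating Eq.~(\ref{sl}) twice from $\rho=0$ gives a Volterra equation whose kernel is integrable, because $\int_0^\rho W\,d\rho/\rho=\ln(R/r)$. Hence every eigenfunction is finite and nonzero at the surface.

For a positive function $\theta$ we write
\begin{equation}
y=\frac{r}{\theta}\frac{d\theta}{dr}=-\frac{\rho}{W\theta}\frac{d\theta}{d\rho},\qquad
\langle f\rangle=\frac{\int_0^{\rho_c}f\,\theta^2\,d\rho}{\int_0^{\rho_c}\theta^2\,d\rho}.
\end{equation}
The nodeless eigenvalue is the minimum of $\langle Wy^2+U\rangle$ over $\theta$. For the nodeless eigenfunction, Eq.~(\ref{sl}) has the three equivalent forms
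\begin{align}
\frac{d}{d\rho}(\rho y\theta)&=(\Omega-U)\,\theta,\label{r1}\\
\frac{d}{d\rho}(\rho y)&=\Omega-U+Wy^2,\label{r0}\\
\frac{d}{d\rho}(\rho y\theta^2)&=(\Omega-U-Wy^2)\,\theta^2.\label{r2}
\end{align}
The product $\rho y\theta$ vanishes at both ends of the interval. Since $U\to0$ at the surface, Eq.~(\ref{r1}) gives
\begin{equation}
y\to\Omega\qquad\text{as }\rho\to0.
\label{edge}
\end{equation}

\section{Multibranch spectrum at arbitrary wave number}

\emph{Exact solution for the deep lattice.} We take $m^*$ from Eq.~(\ref{mass}) and $\mu=C\rho^\gamma$. The microscopic model (\ref{layers}) has $\gamma=1$. We leave $\gamma$ free so that the polytropic model of Ref.~\cite{Bhatta07} is included. Set
\begin{equation}
x=\frac{r^2}{R^2},\qquad \beta=\frac{E_b}{2\mu_c},\qquad \Lambda=\frac{8\gamma J^2}{\hbar^2\omega_r^2}\sin^2\frac{kd}{2}.
\end{equation}
With $\theta=x^{|\ell|/2}u(x)$, Eq.~(\ref{wave}) reads
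\begin{equation}
2\gamma(1-x)\big[xu_{xx}+(|\ell|+1)u_x\big]-2xu_x+\Big[\Omega-|\ell|-\Lambda\frac{1-x}{1+\beta-x}\Big]u=0 .
\label{heun}
\end{equation}
This is Heun's equation, with regular singular points at $0$, $1$, $1+\beta$ and $\infty$. We multiply by $1+\beta-x$ and insert $u=\sum_{j\ge0}u_jx^j$. This gives
\begin{equation}
(1+\beta)s_{j+1}u_{j+1}=D_ju_j-(\varepsilon_{j-1}+\Lambda-\Omega)u_{j-1},\qquad u_{-1}=0,
\label{rec}
\end{equation}
where
\begin{equation}
s_j=2\gamma j(j+|\ell|),\qquad \varepsilon_j=|\ell|+2j+s_j,\qquad D_j=(1+\beta)(\varepsilon_j-\Omega)+s_j+\Lambda .
\end{equation}
The numbers $\varepsilon_{n_r}$ are the known eigenvalues at $k=0$ \cite{Ghosh06}.

The exponents at $x=1$ are $0$ and $1-1/\gamma$, and only the solution that is analytic there carries no flux. So $\Omega$ is an eigenvalue exactly when the series converges beyond $x=1$. Let $F_j=(1+\beta)s_j(\varepsilon_{j-1}+\Lambda-\Omega)$, and suppose that $F_j\ne0$ for all $j\ge1$. By the Poincar\'e-Perron theorem \cite{Gautschi67}, the recurrence has solutions with $u_{j+1}/u_j\to1$ and with $u_{j+1}/u_j\to1/(1+\beta)$. An eigenfunction must be the second, minimal, solution. Pincherle's theorem \cite{Gautschi67} states that $u_1/u_0$ for the minimal solution equals the continued fraction generated by the recurrence. The $j=0$ equation then becomes
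\begin{equation}
D_0=\cfrac{F_1}{D_1-\cfrac{F_2}{D_2-\cfrac{F_3}{D_3-\cdots}}}\;.
\label{cf}
\end{equation}
The roots of Eq.~(\ref{cf}) give all the branches. At the isolated values $\Omega=\varepsilon_j+\Lambda$, the convergence criterion is applied to Eq.~(\ref{rec}) directly. The confluent limit $\beta\to\infty$ at fixed $\Lambda/\beta$ is the constant mass problem of Ref.~\cite{Bhatta07}, and for $\gamma=2/3$ it is that of Ref.~\cite{LeBorgne26}.

Three consequences follow for the microscopic case $\gamma=1$. First-order perturbation theory about $\theta=1$ gives the sound velocity
\begin{equation}
c^2=\frac{1}{\rho_c}\int_0^{\rho_c}c_z^2\,d\rho=\frac{2J^2d^2}{\hbar^2}\Big[1-\beta\ln\Big(1+\frac1\beta\Big)\Big].
\label{sound}
\end{equation}
Freezing $m^*$ at its central value would give $c^2=J^2d^2/[\hbar^2(1+\beta)]$, which is correct in the BEC limit but too small by a factor of two in the BCS limit.

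Next, as $\beta\to0$ the factor multiplying $\Lambda$ in Eq.~(\ref{heun}) increases to one at every $x<1$. The whole spectrum then takes the closed form
\begin{equation}
\omega^2=\omega_r^2\big[|\ell|+2n_r(n_r+|\ell|+1)\big]+\frac{8J^2}{\hbar^2}\sin^2\frac{kd}{2}.
\end{equation}

Finally, the number of atoms per layer is $(\mu_c/\hbar\omega_r)^2$ for every $E_b$. At fixed atom number, $J$ and $q\neq0$, the potential $U$ decreases strictly with $E_b$. By the min-max principle, so does every frequency. The crossing of the BEC and BCS monopole branches reported in Ref.~\cite{Bhatta07} therefore does not occur in the model (\ref{layers}). It comes from assigning different values of $\gamma$ to the two regimes.

\medskip
\emph{General equation of state.} We now drop the polytropic form. We use the following conditions, for $0<\rho\le\rho_c$:
\begin{itemize}
\item[(i)] $dc_r/d\rho>0$ and $dc_z/d\rho>0$;
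\item[(ii)] $\ln c_r$ is a concave function of $\mu$;
\item[(iii)] $c_z^2$ is a concave function of $c_r^2$, and the stiffness $K=\rho/m^*$ is a nondecreasing concave function of $\rho$.
\end{itemize}
Condition (iii) is automatic when $m^*$ is constant. All three are verified for the crossover at the end of this section.

Assume (i) and let $(\ell,q)\ne(0,0)$. Then $U$ increases strictly with $\rho$. The right side of Eq.~(\ref{r1}) has zero integral, so it changes sign exactly once, from positive to negative. Every nodeless mode thus satisfies
\begin{equation}
y>0\qquad\text{for }0<\rho<\rho_c .
\label{ypos}
\end{equation}

\medskip
\emph{Stability of the nodeless branches.} Only condition (i) is needed here. Let $\theta_1$ and $\theta_2$ be nodeless modes of nonzero frequency, with quantum numbers $(\ell_1,k_1)$ and $(\ell_2,k_2)$. We use $\theta=\theta_1\theta_2$, for which $y=y_1+y_2$, as a trial function for $(\ell_1+\ell_2,k_1+k_2)$. All averages in this argument refer to this $\theta$. Introduce the vectors
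\[
\mathbf A_i=\big(\sqrt W\,y_i,\ \sqrt W\,|\ell_i|,\ q(k_i)\,c_z/\omega_r\big),\qquad |\mathbf A_i|^2=Wy_i^2+U_i .
\]
Since $q(k_1+k_2)\le q(k_1)+q(k_2)$, the variational principle and Minkowski's inequality give
\begin{equation}
\frac{\omega_{0,\ell_1+\ell_2}(k_1+k_2)}{\omega_r}\le\big\langle|\mathbf A_1+\mathbf A_2|^2\big\rangle^{1/2}\le\big\langle|\mathbf A_1|^2\big\rangle^{1/2}+\big\langle|\mathbf A_2|^2\big\rangle^{1/2},
\end{equation}
where $\omega_{n_r,\ell}(k)$ denotes a branch. Multiply Eq.~(\ref{r2}) for one mode by the square of the other, and integrate by parts. The result is
\begin{equation}
\Omega_i-\big\langle|\mathbf A_i|^2\big\rangle=2\langle Wy_1y_2\rangle ,\qquad i=1,2,
\end{equation}
which is positive by Eq.~(\ref{ypos}). Therefore
\begin{equation}
\omega_{0,\ell_1+\ell_2}(k_1+k_2)<\omega_{0,\ell_1}(k_1)+\omega_{0,\ell_2}(k_2).
\label{sub}
\end{equation}
Induction extends this to any number of final excitations, and giving them radial nodes only raises the right side. A nodeless quasiparticle thus cannot decay into two or more hydrodynamic excitations while conserving energy, angular momentum and quasimomentum. Umklapp processes are included, because $q(k)$ is periodic. For an initial phonon the conclusion already follows from the elementary concavity of $\Omega$ in $q^2$. Equation (\ref{sub}) covers the dipole and all higher surface branches as well.

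\medskip
\emph{Shape of the phonon branch.} We now take $n_r=\ell=0$ and $q>0$, and assume (i)--(iii). A prime denotes $\rho\,d/d\rho$. Inequalities refer to $0<\rho<\rho_c$, where $W'>0$. Define
\begin{equation}
H=h^2=\frac UW=\frac{m}{m^*}\,q^2r^2,\qquad a=\frac{W}{W'},\qquad P=\frac{U'}{W'}=H+aH' ,
\end{equation}
with $h>0$. Conditions (ii) and (iii) enter only through the inequalities
\begin{equation}
H'<0,\qquad P'<0,\qquad H''+H'<0 .
\label{three}
\end{equation}
The first holds because $K$ is concave and vanishes at $\rho=0$, so that $1/m^*=K/\rho$ is nonincreasing. For the second, Eq.~(\ref{tf}) gives
\begin{equation}
\frac{q^2}{P}=\frac1{r^2}\cdot\frac{dc_r^2}{dc_z^2}\cdot\left[1+\frac{1}{(\mu_c-\mu)\,d\ln c_r^2/d\mu}\right].
\end{equation}
All three factors are positive and nondecreasing in $\rho$, and the first has a positive derivative. For the third inequality, note that $H''+H'=\rho\,d^2(\rho H)/d\rho^2$ and $\rho H\propto(\mu_c-\mu)K$. Using $c_z^2=K\,d\mu/d\rho$, we find
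\begin{equation}
\frac{d^2}{d\rho^2}\big[(\mu_c-\mu)K\big]=(\mu_c-\mu)\frac{d^2K}{d\rho^2}-\frac{d\mu}{d\rho}\frac{dK}{d\rho}-\frac{dc_z^2}{d\rho}<0 .
\end{equation}

The quantity that controls the dispersion is the local excess of axial over radial flow energy,
\begin{equation}
B=U-Wy^2=W(h^2-y^2).
\end{equation}
We show in three steps that $B$ is positive and increases with $\rho$. With $N=-y'$, Eq.~(\ref{r0}) and its derivative read
\begin{equation}
y'=\Omega-y-B,\qquad N'+N=B'=W'Q,\qquad Q\equiv P-y^2+2ayN .
\label{nq}
\end{equation}
On the axis $U>\Omega$, by the sign change noted above. Hence $y$ and $Wy^2$ are smooth functions of $r^2$ that vanish linearly in $r^2$ with positive slope, whereas $h\propto r$. Close to the axis we therefore have
\begin{equation}
y<h,\qquad N>0,\qquad Q>0 .
\label{axis}
\end{equation}

Step 1 is to show that $y<h$ and $y<\Omega$. Suppose that $y=h$ somewhere, and let $\rho_1<\rho_c$ be the largest such density. There $y'\le h'<0$ and $B=0$, so Eq.~(\ref{nq}) gives $h(\rho_1)=y(\rho_1)>\Omega$. Since $h$ is decreasing, $h\ge h(\rho_1)>\Omega$ on $(0,\rho_1]$. Now $M=\rho(\Omega-y)$ obeys $dM/d\rho=B$ and $M(0)=0$. By Eq.~(\ref{edge}), $B>0$ at small $\rho$, so $M$ is positive there, while $M(\rho_1)<0$. At the first positive zero of $M$ we must have $dM/d\rho\le0$. But $y=\Omega<h$ at that point, so $dM/d\rho=B>0$, a contradiction. Thus $0<y<h$ everywhere. It follows that $B>0$, hence $M>0$ and $y<\Omega$.

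Step 2 is to show that $N\ge0$. Otherwise let $(\rho_2,\rho_3)$ be a maximal interval on which $N<0$, so that $y$ increases on it. By Eq.~(\ref{axis}), $\rho_3<\rho_c$. Also $\rho_2>0$, since $y$ starts from $\Omega$ and stays below $\Omega$. So $N$ vanishes at both ends, with $N'(\rho_2)\le0\le N'(\rho_3)$. At a zero of $N$, Eq.~(\ref{nq}) gives $N'=W'(P-y^2)$. Thus $P-y^2$ is nonpositive at $\rho_2$ and nonnegative at $\rho_3$. This is impossible, because $P$ decreases strictly and $y^2$ increases on the interval.

Step 3 is to show that $Q>0$. Differentiating $Q$ and using Eq.~(\ref{nq}) gives
\begin{equation}
Q'=P'+2(1+a'-a)\,yN-2aN^2+2WyQ .
\end{equation}
At a zero of $Q$, the first two steps give
\[
0\le2ayN=y^2-P<H-P=-aH' .
\]
So $2yN=-\lambda H'$ there, for some $0\le\lambda<1$. The definition of $P$ gives the identity $P'-(1+a'-a)H'=a(H''+H')$. At any zero of $Q$ we thus have
\begin{equation}
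Q'\le(1-\lambda)P'+\lambda\,a\,(H''+H')<0,
\end{equation}
by Eq.~(\ref{three}). But $Q>0$ near the axis, so its largest zero would need $Q'\ge0$. Hence $Q$ has no zero, and $B'>0$.

We now vary $q$, writing $q$ derivatives as subscripts. Let $Y=q\,\partial y/\partial q$. Differentiating Eq.~(\ref{r0}) and multiplying by $\theta^2$ yields
\begin{equation}
\frac{d}{d\rho}(\rho Y\theta^2)=(q\Omega_q-2U)\,\theta^2 .
\label{Y}
\end{equation}
The product $\rho Y\theta^2$ vanishes at both ends. Integrating Eqs.~(\ref{Y}) and (\ref{r2}) therefore gives
\begin{equation}
q\Omega_q=2\langle U\rangle,\qquad \Omega=\langle U\rangle+\langle Wy^2\rangle,\qquad q\Omega_q-\Omega=\langle B\rangle .
\label{hf}
\end{equation}
Subtracting Eq.~(\ref{r2}) from Eq.~(\ref{Y}), we obtain
\begin{equation}
\frac{d}{d\rho}\big[\rho\,(Y-y)\,\theta^2\big]=\big(\langle B\rangle-B\big)\,\theta^2 .
\end{equation}
Since $B$ increases strictly, the right side changes sign once, from positive to negative. The bracket vanishes at both ends, so $Y>y>0$.

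For the second derivative, put $\psi=q\,\partial\ln\theta^2/\partial q$, which obeys $d\psi/d\rho=-2WY/\rho$. Then
\[
q\frac{d\langle U\rangle}{dq}=2\langle U\rangle+\big\langle(U-\langle U\rangle)\,\psi\big\rangle=2\langle U\rangle-\langle WY^2\rangle ,
\]
where the last step uses Eq.~(\ref{Y}) and an integration by parts. Hence $q^2\Omega_{qq}=2\langle U\rangle-2\langle WY^2\rangle$. Combining this with Eq.~(\ref{hf}), we arrive at
\begin{equation}
\frac{d}{dq}\,\frac{\omega^2}{q}=\frac{\omega_r^2}{q^2}\,\langle B\rangle>0,\qquad
\frac{d^2}{dq^2}\,\frac{\omega^2}{q}=-\frac{2\omega_r^2}{q^3}\,\big\langle W(Y^2-y^2)\big\rangle<0 .
\label{main}
\end{equation}
This is our main result: under conditions (i)--(iii), $\omega^2/q$ on the phonon branch is strictly increasing and strictly concave for all $q>0$.

In terms of the frequency itself, Eqs.~(\ref{hf}) and (\ref{main}) give
\begin{equation}
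\frac{\omega}{2q}<\frac{d\omega}{dq}<\frac{\omega}{q},\qquad
\omega\,\frac{d^2\omega}{dq^2}<-\Big(\frac{\omega}{q}-\frac{d\omega}{dq}\Big)^2 .
\label{cor}
\end{equation}
Without a lattice, the group velocity thus decreases strictly and lies between half the phase velocity and the full phase velocity. Both constants are optimal, since $\omega\propto q$ at small $q$ and $\omega^2/q$ tends to a constant at large $q$ \cite{Crepin16}. The same two limits show that $p=1$ is the only exponent for which $\omega^2/q^p$ can be both increasing and concave. In the deep lattice $d^2q/dk^2=-d^2q/4$, and Eq.~(\ref{cor}) gives, for $0<k<\pi/d$,
\begin{equation}
\frac d4\cot\frac{kd}{2}<\frac1\omega\frac{d\omega}{dk}<\frac d2\cot\frac{kd}{2},\qquad \frac{\partial^2\omega}{\partial k^2}<-\frac{\omega\,d^2}{8}.
\label{latt}
\end{equation}
In both cases each group velocity belongs to at most one wave number, so the phonon part of a weak pulse has no caustic behind its front.

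Equation (\ref{main}) also gives a converse to Eq.~(\ref{sub}) when there is no lattice. For $n_r\ge1$, the sum $\omega_{0,\ell}(k-k_1)+\omega_{0,0}(k_1)$ lies below $\omega_{n_r,\ell}(k)$ at $k_1=0$. It is continuous in $k_1$, and unbounded by Eq.~(\ref{main}). Every mode with a radial node therefore has an open two-quasiparticle channel, and the kinematically stable modes are exactly the nodeless ones.

\medskip
\emph{A counterexample.} Concavity near $k=0$ holds for every equation of state \cite{Crepin16}. Global concavity does not, even when (i) and (iii) hold. Take $m^*=m$, fix $\rho_c$, and choose
\begin{equation}
c_r^2=\frac{\rho}{\rho+\delta}\,\big[c_0^2+g(\rho)\big],
\end{equation}
where $g$ is smooth, nondecreasing, zero for $\rho\le\rho_c/2$ and positive at $\rho_c$. As $\delta\to0$, the coefficient
\[
\frac1W=2\int_\rho^{\rho_c}\frac{c_r^2(\bar\rho)}{c_r^2(\rho)}\,\frac{d\bar\rho}{\bar\rho}
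\]
decreases to its value at $\delta=0$, while $U$ increases to a bounded limit. The limiting cloud has a Gaussian tail, where the equation is equivalent to a harmonic oscillator, so its spectrum is discrete.

The lowest eigenvalue converges as $\delta\to0$. For the upper bound, use trial functions that are constant near $\rho=0$. For the lower bound, replace $1/W$ by its limit and use the bounded monotone convergence of $U$ together with the discreteness of the spectrum.

At $\delta=0$, the difference $\Omega-q^2c_0^2/\omega_r^2$ is the lowest eigenvalue in the potential $q^2g/\omega_r^2$. It is positive for $q>0$. It is also bounded in $q$, as a trial function supported in $\rho<\rho_c/2$ shows. So $\omega-c_0q$ is positive and tends to zero as $q\to\infty$, which no concave function on $(0,\infty)$ can do. Concavity therefore fails at some three values of $q$, and the failure persists for all sufficiently small $\delta>0$. Condition (ii) cannot simply be dropped.

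\medskip
\emph{The conditions along the crossover.} For $\mu=C\rho^\gamma$ we have $c_r^2=\gamma\mu/m$, so (i)--(iii) hold for every $\gamma>0$ when $m^*$ is constant. This covers the dilute Bose gas, the unitary gas without any mean-field approximation, and the model of Ref.~\cite{Bhatta07}. With the mass (\ref{mass}),
\begin{equation}
c_z^2\propto\frac{\mu}{E_b+2\mu},\qquad \frac{dK}{d\rho}\propto\frac{1-\gamma}{E_b+2\mu}+\frac{\gamma E_b}{(E_b+2\mu)^2}.
\end{equation}
The conditions then hold for all $\gamma\le1$ and $E_b>0$. In particular they hold for the layered gas (\ref{layers}) throughout the crossover.

We next treat the three-dimensional mean-field crossover without a lattice \cite{Giorgini08}, which is not polytropic. Let $\mu_F$ be the fermionic chemical potential, $\Delta$ the gap, $\xi=\epsilon-\mu_F$ and $E=\sqrt{\xi^2+\Delta^2}$. Up to positive constants, the inverse scattering length $1/a_s$ and the density are, respectively,
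\begin{equation}
I_1=\int_0^\infty\!\sqrt\epsilon\,\Big(\frac1\epsilon-\frac1E\Big)d\epsilon,\qquad I_2=\int_0^\infty\!\sqrt\epsilon\,\Big(1-\frac\xi E\Big)d\epsilon .
\end{equation}
Their differentials are $dI_1=-L_1\,d\mu_F+L_2\,d\Delta$ and $dI_2=\Delta(L_2\,d\mu_F+L_1\,d\Delta)$, where $L_1=\int\sqrt\epsilon\,\xi E^{-3}d\epsilon$ and $L_2=\int\sqrt\epsilon\,\Delta E^{-3}d\epsilon>0$. Put $\zeta=\mu_F/\Delta$, $\tau=\Delta I_1/(3I_2)$ and $\sigma=\zeta+\tau$. The integrals $I_1$ and $I_2$ are homogeneous of degrees $1/2$ and $3/2$, so Euler's relations give
\begin{equation}
(L_1,L_2)=\frac{3I_2}{2\Delta^2(1+\zeta^2)}\,(1-\zeta\tau,\ \sigma),\qquad
\frac{d\tau}{d\zeta}=-\frac{1+2\zeta\tau+3\tau^2}{2(1+\zeta^2)} .
\label{tau}
\end{equation}
In particular $\sigma>0$. The unitary case $\tau=0$ is already covered. For $\tau\neq0$ define
\begin{equation}
v=\frac{2\sigma\tau}{1+\tau^2},\qquad w=\frac{\tau^2}{1+\tau^2},\qquad G=\frac{w(1-v)^2}{v},
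\end{equation}
and let a dot denote $\frac32\rho\,d/d\rho$ at fixed $a_s$. Solving $\dot I_1=0$ and $\dot I_2=\frac32I_2$ gives $\dot\mu_F=\frac32mc_r^2=\Delta\sigma/(1+\tau^2)$, together with
\begin{equation}
\frac{\dot\Delta}{\Delta}=1-\frac v2,\qquad \frac{\dot\tau}{\tau}=-\frac{1+v}{2},\qquad \frac{\dot\sigma}{\sigma}=\frac v2+\frac{w(1-3v)}{v}.
\end{equation}
From these we obtain
\begin{equation}
\frac{2\dot c_r}{c_r}=1+G,\qquad \frac{\dot v}{v}=G-\frac12,\qquad \dot G=G\,\frac{(1+v)(2v-1)(1-v+2G)}{2(1-v)^2}.
\label{flow}
\end{equation}
Since $d\ln c_r^2/d\mu\propto(1+G)/c_r^2$, conditions (i) and (ii) are equivalent to
\begin{equation}
1+G>0,\qquad \dot G\le(1+G)^2 .
\label{goal}
\end{equation}

On the BEC side $\tau>0$, so $v>0$ and $G\ge0$. As $\rho\to0$ we have $\zeta\to-\infty$ and $L_1/L_2\simeq4|\zeta|$. Equation (\ref{tau}) then gives $\tau\simeq4|\zeta|/3$, so $v\to1/2$. Whenever $1/2\le v\le2$ we have $G<1/2$, and hence $\dot v<0$. Thus $v\le1/2$ at every density. Equation (\ref{flow}) now gives $\dot G\le0$, and Eq.~(\ref{goal}) holds.

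On the BCS side $\tau$, $v$ and $G$ are negative. With $\zeta=\sinh(\eta+\ln2)$, Eq.~(\ref{tau}) becomes
\[
\frac{d}{d\eta}\big[\tau\cosh(\eta+\ln2)\big]=-\frac{1+3\tau^2}{2}.
\]
So $\tau$ has a single zero, the unitary point, and is negative at larger $\eta$. At that point $\mu_F\simeq0.59E_F$ and $\Delta\simeq0.69E_F$ \cite{Giorgini08}, so $\zeta>3/4$ and $\eta>0$. We integrate from there and use $\cosh(\eta+\ln2)\ge e^\eta$. As long as $|\tau|\le1/4$,
\[
|\tau|\le\tfrac{19}{32}\,\eta\,e^{-\eta}<0.22 .
\]
By continuity this bound holds on the whole BCS side. Consequently $1/2<\sigma<e^\eta$, and $2\sigma|\tau|^3\le2(19/32)^3\eta^3e^{-2\eta}<1/8$. It follows that
\[
|G|=\frac{w}{|v|}+2w+w|v|\le\frac{|\tau|}{2\sigma}+2\tau^2+2\sigma|\tau|^3<\frac14+\frac18+\frac18=\frac12 .
\]
In particular $0<1-v+2G<1-v$. For $v\le-1$, Eq.~(\ref{flow}) gives $\dot G\le0$. For $-1<v<0$ we use $(1+v)(1-2v)\le1-v$ to get $\dot G\le|G|/2<1/4<(1+G)^2$. This proves Eq.~(\ref{goal}) at every density and scattering length.

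\medskip
\emph{Range of validity.} Our results are exact statements about the hydrodynamic equation (\ref{wave}). That equation requires $\hbar\omega$ to lie well below the pair breaking threshold, and the mode to vary slowly on the scale of the local healing length. At shorter wavelengths quantum pressure bends the dispersion upwards and decay becomes possible \cite{Rowen08}. The coupling (\ref{layers}) further requires $J$ to be small compared with the quasiparticle gap. In lattices of intermediate depth $m^*$ can be nonmonotonic in the density \cite{Watanabe08}. Condition (iii) then fails, and we make no claim about concavity there. For an equation of state beyond mean field, the conditions involve only bulk thermodynamic quantities and can be tested without solving for any mode.

\section{Conclusions}

We have solved the multibranch hydrodynamic spectrum of a cigar shaped Fermi superfluid in a deep optical lattice, with the effective mass allowed to follow the local density. This doubles the squared sound velocity in the BCS limit and makes the spectrum there elementary. At fixed atom number, every frequency at nonzero wave number decreases monotonically from the BCS to the BEC regime.

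Whenever the local sound velocities increase with density, all nodeless quasiparticles are stable against decay into other hydrodynamic excitations. Under the further conditions (ii) and (iii), $\omega^2/q$ is increasing and concave along the whole phonon branch. This turns the known long wavelength concavity into a global property and gives optimal bounds on the group velocity. The conditions hold throughout the layered and the three-dimensional mean-field crossovers. The inequalities (\ref{sub}), (\ref{cor}) and (\ref{latt}) contain no interaction parameter, so they can be compared directly with Bragg spectra.

\end{document}
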